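\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ca}{\mathsf C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Picard lattices of toric hypersurfaces]{Picard lattices of families of toric hypersurfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

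\begin{abstract}
We determine the Picard lattice of the generic surface with a given three-dimensional Newton polytope, for every polytope and in every characteristic. When the geometric genus is positive, the boundary curves generate the Picard group if and only if the integral points of the polytope generate the lattice. The Picard number never depends on the characteristic, and we find exactly when the Picard lattice does. As an application, the Picard lattices of Reid's 95 families of K3 surfaces are generated by their desingularization graphs in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a three-dimensional convex polytope with vertices in $M\cong\Z^3$, and put $\A=\Delta\cap M$. The Laurent polynomials $f=\sum_{a\in\A}c_ax^a$ define a family of surfaces $Z$ in the torus $\T=\operatorname{Spec}k[M]$, with closures $\bar S$ in the toric variety $\mathbb P_\Delta$. Here $k$ is algebraically closed of characteristic $p\ge0$. We study the \emph{generic} member, whose coefficients are algebraically independent over the prime field. Let $S$ be the minimal resolution of $\bar S$. Its \emph{Picard lattice} $L$ is $\Pic(S)$ modulo torsion, with the intersection form, and $\rho(S)=\rk L$.

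Belcastro \cite{Be} computed $L$ over $\mathbb C$ for Reid's 95 families of weighted K3 hypersurfaces. She shows that the curves of $S\setminus Z$ span a sublattice of finite index and then identifies $L$ family by family, mostly by means of elliptic fibrations. She also points out how little was known about $\rho(S)$ for other toric hypersurfaces; weighted projective spaces had been studied in \cite{Cox,JS}. Rohsiepe \cite{Ro} later treated the K3 surfaces of all 4319 reflexive polytopes by computer.

For general $\Delta$ this is a Noether--Lefschetz problem. Over $\mathbb C$, the classical theory \cite{Mo} applies when $\mathbb P_\Delta$ is smooth. Bruzzo and Grassi \cite{BG} compute the rank when $\mathbb P_\Delta$ is simplicial and a multiplication map in the Jacobian ring is onto. The theorem of Ravindra and Srinivas \cite{RS} gives $\Cl(\bar S)=\Cl(\mathbb P_\Delta)$ when $K_{\mathbb P_\Delta}+\bar S$ is globally generated. In characteristic $p$, Deligne \cite[XIX]{SGA} treats complete intersections in projective space. Ji \cite{Ji} obtains the class group up to torsion on any normal threefold, provided the surface is cut out by the $d$-th power of a very ample bundle with $d=4$ or $d\ge6$. A closely related question is whether $Z$ is factorial. Dolgachev \cite{Do1} studied it in four or more variables, and \cite{BG2} gives a sufficient condition for $\Q$-factoriality in three.

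We solve the problem with no hypothesis on $\Delta$ or $p$. Translate $\Delta$ so that $0\in\A$, let $M'$ be the subgroup generated by $\A$, and call $q=[M:M']$ the \emph{index} of $\Delta$. Let $v=3!\operatorname{vol}(\Delta)$, and let $g=p_g(S)$ be the number of interior integral points. The curves of $S\setminus Z$, modulo divisors of monomials, form a group $B$ whose intersection form is read off from $\Delta$. For $g>0$ we prove that there is an exact sequence
\[
0\longrightarrow B\longrightarrow\Pic(S)\longrightarrow\Z^{\,v-v/q}\longrightarrow0
\]
in every characteristic (Theorems \ref{thm:rank} and \ref{thm:pic}). Thus $\Pic(S)=B$ exactly when $q=1$. We also determine the isometry class of $L$ when $g=0$ or $q>1$. It is the same as in characteristic zero unless $g>0$ and $p=q\in\{2,3,5\}$, in which case it contains the complex lattice with index $p^g$.

Section \ref{sec:latt} collects the lattice theory we need, and Section \ref{sec:des} describes $S$. In Section \ref{sec:rho} we find $\rho(S)$ by counting points over finite fields. Section \ref{sec:pic} uses logarithmic forms to show that $B$ is primitive, and Section \ref{sec:rest} computes the lattices that are larger than $B$. Section \ref{sec:app} contains a table of the results, applications to weighted and K3 surfaces, and an extension to complex complete intersections.

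\section{Some Lattice Theory}\label{sec:latt}

\subsection{Discriminant forms}
Our lattices are nondegenerate and integral, and may be odd. The group $G_\Lambda=\Lambda^*/\Lambda$ of a lattice $\Lambda$ carries a bilinear form $b_\Lambda$ with values in $\Q/\Z$. For a prime $p$, write $l_p(G)$ for the dimension of the $p$-torsion subgroup $G[p]$. Then $l_p(G_\Lambda)$ is the dimension of the radical of $\Lambda/p\Lambda$. We write $\Lambda(q)$ for $\Lambda$ with its form multiplied by $q$, $U$ for the hyperbolic plane, and $u(p)$ for $b_{U(p)}$.

\begin{thm}[{\cite[\S\S1.4, 1.6, 1.13, 1.16]{Ni}}]\label{thm:nik}
{\rm(i)} The signature, the parity and $b_\Lambda$ determine the genus of $\Lambda$. They determine $\Lambda$ if it is indefinite and $\rk\Lambda\ge3+l_p(G_\Lambda)$ for all $p$.

{\rm(ii)} A primitive sublattice of a unimodular lattice and its orthogonal complement have opposite discriminant forms.

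{\rm(iii)} An overlattice of $\Lambda$ of index $i$ has discriminant form $H^\perp/H$, where $H\subset G_\Lambda$ is isotropic of order $i$.
\end{thm}

\begin{lemma}\label{lem:witt}
Let $b$ be a nondegenerate symmetric form on a finite abelian group $G$, and let $p$ be a prime. If $p=2$, assume $b(x,x)=0$ on $G[2]$. Let $H$ be isotropic of order $p^g$ with $l_p(H^\perp/H)\le l_p(G)-2g$. Then the form on $H^\perp/H$ is the unique form $b_1$, up to isomorphism, with $b\cong b_1\perp u(p)^g$.
\end{lemma}

\begin{proof}
Take $x\in H$ of order $p$. Passing from $G$ to $x^\perp/\langle x\rangle$ lowers $l_p$ by at most two, and by at most one if $x\perp G[p]$. We reach $H^\perp/H$ in $g$ such steps, so each lowers $l_p$ by two. Hence $b(x,y)\ne0$ for some $y\in G[p]$. The plane $\langle x,y\rangle\cong u(p)$ splits off with complement $x^\perp/\langle x\rangle$, and we continue by induction.

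Uniqueness is Witt cancellation. Its usual proof moves one hyperbolic plane of $G[p]$ to another by reflections ($p$ odd) or transvections ($p=2$) in vectors of $G[p]$, and the same formulas define isometries of $G$.
\end{proof}

\subsection{The index of a polytope}
Let $s$ be the number of points of $\A$ on edges, including the vertices, and $h$ the number in the relative interiors of facets. Put $n=|\A|=g+h+s$. Let $\mu$ be the number of facets, $e_E$ the lattice length of an edge $E$, and $e=\sum e_E$. Euler's formula gives
\begin{equation}\label{eq:euler}
e-\mu=s-2.
\end{equation}

For a proper face $F$, let $M_F\subset M$ be the lattice of vectors parallel to $F$. Segments and polygons have unimodular triangulations, so $M_F$ is generated by differences of points of $F\cap M$. In particular $M_F\subset M'$. If $F$ is a facet with primitive inner normal $n_F$, it follows that
\begin{equation}\label{eq:index}
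M'=\{m\in M:\langle m,n_F\rangle\equiv0\bmod q\}.
\end{equation}
We choose coordinates $x_1,x_2,x_3$ on $\T$ so that $x_1,x_2,x_3^q$ are coordinates on $\T'=\operatorname{Spec}k[M']$.

\begin{lemma}\label{lem:BS}
If $g>0$ and $q>1$, then $q\in\{2,3,5\}$ and some facet has no interior integral point.
\end{lemma}

\begin{proof}
Since $g>0$, the lattice width of $\Delta$ exceeds one. Blanco and Santos \cite[Theorem 1.3]{BS} classify such polytopes with $q>1$. There are four infinite families and six further examples, all with $q\in\{2,3,5\}$. In the families all but at most four points of $\A$ lie on a line, and in the six examples $n\le8$.

Suppose every facet has an interior integral point. Choose such points on four facets, and choose four vertices. Then $n\ge9$. A line through three of these eight points lies in the plane of a facet, so it contains no fourth. Thus at least five points lie off any line, a contradiction.
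\end{proof}

\section{Desingularization}\label{sec:des}

\subsection{The desingularization graph}
Choose a smooth projective fan which refines the normal fan of $\Delta$ and induces the minimal regular subdivision on each of its two-dimensional cones. Let $P$ be the resulting toric threefold and $\cL$ the nef and big line bundle given by $\Delta$. Put $X=\{f=0\}\subset P$ and $D=X\setminus Z$.

On a boundary orbit, $X$ is defined by the part of $f$ supported on a proper face $F$. The monomials of $F$ embed $\operatorname{Spec}k[M_F]$ in projective space, so Bertini's theorem applies in every characteristic. Thus $X$ is smooth along $D$ and transversal to the boundary orbits. As in \cite{Kh}, $D$ is a connected simple normal crossing divisor, and its set $\cC$ of components is as follows.
\begin{itemize}
\item Each facet $F$ gives a curve $C_F$, whose genus is the number of interior integral points of $F$.
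\item Each edge $E=F_1\cap F_2$ gives $e_E$ chains of rational curves joining $C_{F_1}$ to $C_{F_2}$. A chain has one curve for each ray inserted in the normal cone of $E$, and an empty chain is a point of $C_{F_1}\cap C_{F_2}$. The determinant of a chain is $\pm r_E$, where $r_E$ is the index of $\Z n_{F_1}+\Z n_{F_2}$ in $M_E^\perp$.
\end{itemize}
If $n_C$ is the primitive vector on the ray belonging to $C$, then $\dv x^m=\sum_C\langle m,n_C\rangle C$.

\begin{defn}
Let $B=\Z^{\cC}/\{\dv x^m:m\in M\}$ with its intersection form, and let $\beta=\rk B=|\cC|-3$.
\end{defn}

Intersections of distinct curves are given by the list above, and the equations $C\cdot\dv x^m=0$ determine $C^2$. So $B$ depends only on $\Delta$.

A prime will mark objects built from $(\Delta,M')$, such as $Z'$, $S'$ and $B'$. They have the same $f,g,h,s,e_E$, while the volume is $v/q$ and the index is $1$. By Bertini's theorem $Z'$ is smooth. If $p\nmid q$ (which includes $p=0$), then $Z\to Z'$ is \'etale, and $S=X$.

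\subsection{Singular points in the torus}
Put $f_i=x_i\,\partial f/\partial x_i$. If $p\mid q$ then $f_3=0$, and the singular points of $X$ are the points over the scheme $\Xi=\{f=f_1=f_2=0\}\subset\T'$.

\begin{lemma}\label{lem:sing}
Suppose $p\mid q$, and let $p^j$ be the $p$-part of $q$. Then $\Xi$ is finite and reduced. At each of its points there are formal coordinates $\xi,\eta,y-y_0$ on $\T'$, where $y=x_3^q$, such that $f=\xi\eta-\epsilon(y)$ and $\epsilon$ has a simple zero at $y_0$. The singular points of $X$ have type $A_{p^j-1}$.
\end{lemma}

\begin{proof}
At any point of $\T'$, the equations $f=f_1=f_2=0$ are three independent linear conditions on the coefficients, because $\A$ generates $M'$. So the pairs (coefficients, solution) form an irreducible variety of dimension $n$. We show that the Hessian $\det(x_i\,\partial f_l/\partial x_i)_{i,l\le2}$ is not identically zero on it.

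Take a lattice tetrahedron in $\Delta$ with no integral points but its vertices. By \cite{Wh} it is equivalent to the one with vertices $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(a,1,b)$, where $\gcd(a,b)=1$. Its volume $b$ is divisible by $q$. Modulo $p$, its vertices are therefore affinely equivalent to $(0,0),(1,0),(0,1),(a,1)$ with $a\ne0$. Give them the coefficients $a,-a,-1,1$. Then $f=f_1=f_2=0$ at the identity, and the Hessian is a nonzero multiple of $a^2$.

The zero locus of the Hessian thus has dimension less than $n$, and does not dominate the space of coefficients. So for generic $f$, every point of $\Xi$ is an ordinary node of a curve $\{f=0,\ y=y_0\}$. The normal form for a deformation of a node gives $f=\xi\eta-\epsilon(y)$, and $\epsilon$ has a simple zero since $Z'$ is smooth. The other assertions follow.
\end{proof}

In all cases, then, $S$ is the minimal resolution of $X$, which has at worst rational double points away from $D$.

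\subsection{Cohomology and reduction modulo $p$}\label{sec:coh}
Over any field, $H^i(P,\cO)=0$ for $i>0$, and
\begin{equation}\label{eq:van}
H^i(P,\cL^{-j})=0\qquad(i<3,\ j\ge1);
\end{equation}
see \cite{Da}. It follows that $H^1(S,\cO)=0$, that $H^0(X,\cL)=k^{\A}/kf$, and that $H^i(X,\cL^{-1})=0$ for $i\le1$. In particular $\Pic(S)$ is finitely generated and does not change when $k$ is enlarged. When $p=0$ we take $k=\mathbb C$.

By adjunction, $K_S=\cL-D$ comes from $B$. Put $\omega=d\log x_1\wedge d\log x_2\wedge d\log x_3$. The forms $\Res(x^a\omega/f)$, for interior points $a$, are a basis of $H^0(S,K_S)$, and they have no zeros outside $D$.

\begin{lemma}\label{lem:top}
Over $\mathbb C$, the map $B\to H^2(S,\Z)$ is injective with torsion-free cokernel, and $b_2(S)=\beta+v+3-s-2h$.
\end{lemma}

\begin{proof}
The surface $Z$ is the preimage of a generic hyperplane under a quasi-finite map $\T\to\mathbb P^{n-1}$. The Lefschetz theorem of \cite[II.1.2]{GM} gives $H_1(Z,\Z)=H_1(\T,\Z)$. Hence $H^1(Z,\Z)=M$, and $H^2(Z,\Z)$ is torsion-free. The first claim now follows from the exact sequence
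\[
H^1(Z,\Z)\to\Z^{\cC}\to H^2(S,\Z)\to H^2(Z,\Z).
\]
For the second, $\chi(Z)=v$ by \cite{Kh}, and $\chi(D)=|\cC|+\mu-e-2h$. Now use \eqref{eq:euler}.
\end{proof}

Since $\cL^2=v>0$ on $S$, the Hodge index theorem shows that the form on $B\otimes\Q$ is nondegenerate.

To compare characteristics, write $S_0,L_0$ and $S_p,L_p$. The equation $f=0$ defines a flat family over the discrete valuation ring $\Z[c_a]_{(p)}$. By Lemma \ref{lem:sing} and Artin's simultaneous resolution of rational double points \cite{Ar}, after extending this ring there is a smooth proper algebraic space with geometric fibres $S_0$ and $S_p$. For primes $\ell\ne p$ we get compatible maps
\begin{equation}\label{eq:sp}
\Pic(S_0)\to\Pic(S_p),\qquad H^2(S_0,\Z_\ell(1))\cong H^2(S_p,\Z_\ell(1)),
\end{equation}
which preserve intersection numbers and the classes of boundary curves. In particular $b_2$ is independent of $p$, and $L_0\subset L_p$.

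\section{Calculating $\rho(S)$}\label{sec:rho}

We follow the plan of Lefschetz and Deligne \cite[XIX]{SGA}: the variable cohomology is indecomposable, and it is not all algebraic. For the first point we use Katz's second moment method \cite{Ka} in place of Lefschetz pencils. For the second we use the Hasse--Witt matrix, whose generic invertibility is proved in \cite{AS,HLYY} for projective and smooth toric hypersurfaces. We need a version that includes the boundary points of $\Delta$, and we rescale the matrix as in \cite{AS}.

\begin{lemma}\label{lem:HW}
Let $p>0$. For $a,b\in\A$ let $H_{ab}$ be the coefficient of $x^{pb-a}$ in $f^{p-1}$. Then every principal minor of $(H_{ab})$ is nonzero.
\end{lemma}

\begin{proof}
Fix a Euclidean norm and give $c_a$ the weight $|a|^2$. A monomial of $c_aH_{ab}c_b^{-p}$ has the form $c_{a_1}\cdots c_{a_p}c_b^{-p}$, where $a_1=a$ and $\sum a_i=pb$. Its weight is $\sum|a_i-b|^2$. So the matrix $(c_aH_{ab}c_b^{-p})$ is the identity plus terms of positive weight.
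\end{proof}

Let $\kappa$ be the $p^{-1}$-linear map on $k^{\A}$ with $\kappa(x^a)=\sum_bH_{ab}^{1/p}x^b$. The Cartier operator $\Ca$ commutes with residues, and $\Ca(\phi\omega/f)=\Ca(f^{p-1}\phi\omega)/f$. Hence
\begin{equation}\label{eq:cartier}
\Ca\Res(\phi\omega/f)=\Res(\kappa(\phi)\omega/f)\qquad(\phi\in k^{\A}).
\end{equation}
By Lemma \ref{lem:HW}, $\kappa$ is bijective, and so is $\Ca$ on $H^0(S,K_S)$. By duality, Frobenius is bijective on $H^2(S,\cO)$.

\begin{lemma}\label{lem:irr}
Let $p>0$ and $q=1$. The orthogonal complement $W$ of $B$ in $H^2(S,\Q_\ell(1))$ is not a direct sum of two nonzero subspaces stable under the absolute Galois group of $\F_p(c_a:a\in\A)$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset\mathbb A^n_{\F_p}$ be a dense open set of coefficients $c$ for which $X_c$ is smooth and transversal to the orbits. Then $W$ extends to a self-dual lisse sheaf on $\mathcal U$, pure of weight $0$. Let $Q=p^j$. For $c\in\mathcal U(\F_Q)$, let $\sigma(c)$ be the trace of Frobenius on $W_c$, and $m_c$ the number of components of $D_c$ defined over $\F_Q$. Frobenius permutes $\cC$ and fixes $M$, so
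\[
\#X_c(\F_Q)=1+Q^2+Q(\sigma(c)+m_c-3).
\]
In particular $\sigma(c)$ is rational. Since $\#D_c(\F_Q)=m_cQ+O(Q^{1/2})$, we have uniformly in $c$
\[
\#Z_c(\F_Q)=Q^2-3Q+Q\sigma(c)+O(Q^{1/2}).
\]

Now choose $c\in\F_Q^n$ uniformly at random. For each $x\in\T(\F_Q)$, the event $f(x)=0$ has probability $1/Q$. Because $q=1$, distinct points give non-proportional vectors $(x^a)_{a\in\A}$, so these events are pairwise independent. Thus $\#Z_c(\F_Q)$ has mean $(Q-1)^3/Q=Q^2-3Q+O(1)$ and variance $(Q-1)^4/Q^2<Q^2$. It follows that
\[
Q^{-n}\sum_{c\in\mathcal U(\F_Q)}\sigma(c)^2\le1+O(Q^{-1/2}).
\]

By the trace formula and Deligne's weight bound \cite[3.3.1]{De}, the left side equals $\sum_{i=1}^\nu\alpha_i^j+O(Q^{-1/2})$. Here the $\alpha_i$ are the Frobenius eigenvalues on the geometric coinvariants of $W\otimes W$, and $|\alpha_i|=1$. Taking large $j$ with all $\alpha_i^j$ close to $1$ gives $\nu\le1$. But $\nu$ is the dimension of the algebra of endomorphisms of $W$ commuting with geometric monodromy, so a decomposition would give $\nu\ge2$.
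\end{proof}

From now on put
\[
t=v/q+3-s-2h=b_2(S')-\rk B'.
\]

\begin{thm}\label{thm:rank}
In every characteristic, $\rho(S)=b_2(S)$ if $g=0$, and
\[
\rho(S)=b_2(S)-t=\beta+v-v/q\qquad\text{if }g>0.
\]
\end{thm}

\begin{proof}
For $g=0$ use the Lefschetz $(1,1)$ theorem and \eqref{eq:sp}. Let $g>0$.

\emph{Case 1: $q=1$.} Since $\beta\le\rho(S_0)\le\rho(S_p)$, we may assume $p>0$. The space $W$ is the sum of its algebraic part and the orthogonal complement of that part. By Lemma \ref{lem:irr}, either $\rho=\beta$ or $\rho=b_2$.

Suppose $\rho=b_2$. Choose $c\in\mathcal U(\F_Q)$ at which the interior minor of $(H_{ab})$ is nonzero. By specialization, $H^2(X_c)$ is spanned by divisors, and we enlarge $\F_Q$ so that they are defined over it. The zeta function of $X_c$, in the variable $z$, is then congruent to $(1-z)^{-1}$ modulo $p$. Katz's congruence formula \cite[XXII, 3.1]{SGA} says that it is congruent to
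\[
(1-z)^{-1}\det\bigl(1-z\,\mathrm{Frob}_Q\mid H^2(X_c,\cO)\bigr)^{-1}.
\]
By \eqref{eq:cartier} the determinant has degree $g>0$, a contradiction.

\emph{Case 2: $q>1$.} For a dominant rational map of smooth projective surfaces, separable or not, $b_2-\rho$ is at least as large on the source as on the target \cite{Sh}. So Case 1, applied to $S'$, gives $b_2(S)-\rho(S)\ge t$. By \eqref{eq:sp} it suffices to prove the opposite inequality over $\mathbb C$.

The group $\Gamma=\ker(\T\to\T')$ acts on $S$, and freely on $Z$ with quotient $Z'$. Since $M_F\subset M'$ for all proper faces, $\Gamma$ fixes each $C_F$ pointwise and preserves each curve of each chain. So it acts trivially on $B$ and on $H^1(D,\Z)$. Let $W_\Z$ be the kernel of $H^2(S,\Z)\to H^2(D,\Z)$. There is an exact sequence
\begin{equation}\label{eq:W}
0\to H^1(D,\Z)\to H^2_c(Z,\Z)\to W_\Z\to0,
\end{equation}
and a similar one for $S'$. As $b_1(D)=2h+s-1=b_1(D')$, taking rational invariants gives $\dim W_\Q^\Gamma=\dim W'_\Q=t$. All the forms $\Res(x^a\omega/f)$ are $\Gamma$-invariant, because $\A\subset M'$. Hence the orthogonal complement of $W_\Q^\Gamma$ in $H^2(S,\Q)$ has type $(1,1)$ and is algebraic.
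\end{proof}

\section{Finding $\Pic(S)$ over $\Z$}\label{sec:pic}

At the prime $p$ we use logarithmic derivatives, as in Samuel's work on class groups \cite{Sa}. Recall Cartier's theorem: a rational $1$-form equals $d\log\psi$ for some $\psi$ if and only if it is closed and fixed by $\Ca$. Let $X^\circ$ be the smooth locus of $X$, and put $V=H^0(X^\circ,\Omega^1(\log D))$.

\begin{lemma}\label{lem:log}
Let $p>0$.

{\rm(i)} The map $m\mapsto d\log x^m$ identifies $M\otimes k$ with $H^0(S,\Omega^1(\log D))$.

{\rm(ii)} If $p\mid q$, then $\dim V=n$, all forms in $V$ are closed, and $\Ca$ is bijective on $V$.
\end{lemma}

\begin{proof}
On $X^\circ$ we have the exact sequence of vector bundles
\[
0\to\cL^{-1}\xrightarrow{(f_1,f_2,f_3)}M\otimes\cO\to\Omega^1(\log D)\to0.
\]
If $p\nmid q$, then (i) follows from $H^0(X,\cL^{-1})=H^1(X,\cL^{-1})=0$.

Let $p\mid q$. Then $f_3=0$, so $\Omega^1(\log D)\cong\cO\oplus\cL$ on $X^\circ$. Since $X$ is normal, $V$ consists of the forms
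\[
\lambda\,d\log x_3+\phi\theta,\qquad\theta=\frac{d\log x_1}{f_2}=-\frac{d\log x_2}{f_1},
\]
with $\lambda\in k$ and $\phi\in k^{\A}/kf$. Thus $\dim V=n$.

The function $\phi/f_2$ depends only on $x_1,x_2,x_3^q$. Its differential is therefore a multiple of $dx_1$, and $\phi\theta$ is closed. As $x_1,x_3$ is a $p$-basis of $k(X)$, we can write $\phi/f_2=\sum_{i=0}^{p-1}\psi_i^px_1^i$. Then
\[
\Ca(\phi\theta)=\psi_0\,d\log x_1,\qquad\Ca(\phi\theta\wedge d\log x_3)=\psi_0\,d\log x_1\wedge d\log x_3.
\]
Since $\phi\theta\wedge d\log x_3=\pm\Res(\phi\omega/f)$, formula \eqref{eq:cartier} gives $\Ca(\phi\theta)=\kappa(\phi)\theta$. This proves (ii).

It remains to see which forms of $V$ are regular on the exceptional curves of $S\to X$. In the coordinates of Lemma \ref{lem:sing} we have $dy=0$ on $\T$, so $\theta$ is a unit times $d\xi/\xi$. The function $\xi$ vanishes to order one on an end curve of the exceptional chain. Hence, if $\phi\theta$ is regular, $\phi$ vanishes on the reduced scheme $\Xi$.

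Regard $f,f_1,f_2$ as sections of $\cL'$ on $P'$. A common zero on the boundary would give a singular point in $\T$ of the part of $f$ on a proper face, and there is none. So their zero scheme is $\Xi$. Their Koszul complex and \eqref{eq:van} show that $\phi$ is a linear combination of $f,f_1,f_2$. This proves (i).
\end{proof}

\begin{thm}\label{thm:pic}
For every $\Delta$ and in every characteristic, $B\to\Pic(S)$ is injective and its cokernel is free. If $g>0$, the cokernel has rank $v-v/q$. In particular, $\Pic(S)=B$ when $g>0$ and $q=1$.
\end{thm}

\begin{proof}
The rank is given by Theorem \ref{thm:rank}, and for $p=0$ the rest follows from Lemma \ref{lem:top}. Let $p>0$. For $\ell\ne p$, the group $\Pic(S)\otimes\Z_\ell$ embeds in $H^2(S,\Z_\ell(1))$. So Lemma \ref{lem:top} and \eqref{eq:sp} show that the kernel, and the torsion of the cokernel, are $p$-groups.

Suppose $pY=\dv\psi$ on $S\setminus D$ for a divisor $Y$. By Lemma \ref{lem:log}(i), $d\log\psi$ lies in $M\otimes k$. It is fixed by $\Ca$, so it equals $d\log x^m$ for some $m\in M$. Then $\psi=x^m\psi_1^p$, and $Y=\dv\psi_1$ on $S\setminus D$. Thus the cokernel has no $p$-torsion.

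Suppose next that $Y=\dv\psi$ is supported on $D$ and $pY=\dv x^m$. Then $d\log x^m=0$, so $m\in pM$ by Lemma \ref{lem:log}(i). Hence $Y$ is zero in $B$.
\end{proof}

Injectivity says that the units of $Z$ are the constant multiples of monomials.

\section{Computing the Remaining Lattices}\label{sec:rest}

\subsection{Polytopes without interior points}

\begin{thm}\label{thm:hollow}
If $g=0$, then in every characteristic $L$ is unimodular of signature $(1,b_2-1)$. It is even if and only if $K_S$ is divisible by $2$ in $B$ modulo torsion. These properties determine $L$.
\end{thm}

\begin{proof}
Over $\mathbb C$, $L_0$ is $H^2(S_0,\Z)$ modulo torsion, which is unimodular. Its overlattice $L_p$ has the same rank, so $L_p=L_0$. Since $x^2\equiv K_S\cdot x\bmod2$, the lattice is even exactly when $K_S\in2L$. By Theorem \ref{thm:pic} this can be tested in $B$. A unimodular lattice of signature $(1,b_2-1)$ is determined by its parity.
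\end{proof}

\subsection{Polytopes of index greater than one}
For the rest of this section $g>0$ and $q>1$, so $q$ is prime by Lemma \ref{lem:BS}.

\begin{lemma}\label{lem:B}
The groups $B$ and $B'$ are torsion-free, $|\disc B|=q^{s-3}|\disc B'|$, and $\rho(S)\ge t+3$.
\end{lemma}

\begin{proof}
Suppose a prime $\ell$ divides $\dv x^m$. The vectors $n_C$ in the normal cone of an edge $E$ generate $M_E^\perp$, so $m\in M_E+\ell M$. Let $F$ be a facet without interior integral points. Its edge lattices generate $M_F$, so two of them are distinct modulo $\ell$. Thus $m\in\ell M$, and $B$ is torsion-free. The same proof applies to $B'$.

The quotient of $B$ by the span of the chains is $\bar B=\Z^\mu/M$. Orthogonal projection gives it a rational form, with $C_{F_1}\cdot C_{F_2}=e_E/r_E$ for facets meeting in an edge $E$. We have
\[
|\disc B|=\frac{|\disc(\bar B/\mathrm{tors})|}{|\bar B_{\mathrm{tors}}|^2}\prod_Er_E^{e_E}.
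\]
By \eqref{eq:index}, the primitive facet normals for $M'$ are $n_F/q$. Hence $r_E=qr'_E$, and $\bar B'=\Z^\mu/q^{-1}M'$. So $\bar B\to\bar B'$ is onto, has kernel of order $q^2$, and multiplies the form by $q$. By \eqref{eq:euler}, the ratio of the two discriminants is $q^{-(\mu-3)}q^{-4}q^e=q^{s-3}$.

Finally, $r_E>1$ for every edge, so no chain is empty and $\beta\ge2$. Thus $\rho\ge v/q+2$, while $t\le v/q-1$ because $s\ge4$.
\end{proof}

Consequently $\Pic(S)$, $H^2(S_0,\Z)$ and $H^2(S'_0,\Z)$ are torsion-free. Let $T'$ be the transcendental lattice of $S'_0$, that is, the orthogonal complement of $\Pic(S'_0)=B'$. It is even, being orthogonal to $K_{S'}$. It has signature $(2g,t-2g)$ and discriminant form $-b_{B'}$. So its genus, and with it $b_{T'(q)}$, is determined by $\Delta$.

\begin{thm}\label{thm:tame}
The transcendental lattice of $S_0$ is $T'(q)$. If $p\ne q$, then $L\cong L_0$ is the unique lattice of signature $(1,\rho-1)$ with the parity of $B$ and discriminant form $-b_{T'(q)}$.
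\end{thm}

\begin{proof}
\emph{Step 1: the transcendental lattice.} By the proof of Theorem \ref{thm:rank}, it is $W_\Z^\Gamma$. Since $D$ is connected and $H^1(S,\Z)=0$, we have $H^i_c(Z,\Z)=0$ for $i\le1$. The spectral sequence of the covering then gives $H^2_c(Z,\Z)^\Gamma=H^2_c(Z',\Z)$. Also $H^1(\Gamma,H^1(D,\Z))=0$, because $H^1(D,\Z)$ is free and the action is trivial. By \eqref{eq:W}, $H^2_c(Z',\Z)$ maps onto $W_\Z^\Gamma$, and this map multiplies cup products by $q$. The quotient of $H^2_c(Z',\Z)$ by its radical is $T'$. Hence $W_\Z^\Gamma\cong T'(q)$, and $b_{L_0}=-b_{T'(q)}$.

\emph{Step 2: parity.} If $B$ is odd, so is $L_0$. Suppose $B$ is even. If $q$ is odd and $x\in L_0$, then $y=\sum_{\gamma\in\Gamma}\gamma x$ lies in $L_0^\Gamma=B$. So $x^2\equiv K_S\cdot x\equiv K_S\cdot y\equiv0\bmod2$, and $L_0$ is even.

We show that $B$ cannot be even when $q=2$. The involution fixes a curve $C\in\cC$ pointwise exactly when $n_C$ is congruent modulo $2$ to the facet normals. Along a chain, $n_{i-1}+n_{i+1}=-C_i^2\,n_i\equiv0\bmod2$, so every second curve is fixed pointwise. On each other curve the only fixed points are its two nodes. The fixed locus is therefore a smooth curve $R$, and the holomorphic Lefschetz formula reads $1+g=-K_S\cdot R/4$. So $K_S$ is effective but not nef, and $S$ contains a $(-1)$-curve. This curve lies in every effective canonical divisor, hence in $D$, a contradiction.

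The description of $L_0$ now follows from Theorem \ref{thm:nik} and Lemma \ref{lem:B}.

\emph{Step 3: characteristic $p\ne0,q$.} For $\ell\ne p$, $L_0\otimes\Z_\ell$ is primitive in $H^2(S_0,\Z_\ell(1))$. So $[L_p:L_0]$ is a power of $p$. Over $\Z_{(p)}$, averaging over $\Gamma$ splits $H^2(S_0)$ orthogonally into its invariant part and a unimodular algebraic part $J$. Thus $L_0\otimes\Z_{(p)}=(B\otimes\Z_{(p)})\perp J$. Being unimodular, $J$ also splits off from $L_p\otimes\Z_{(p)}$. Its complement there is the primitive closure of $B\otimes\Z_{(p)}$, and $B$ is primitive by Theorem \ref{thm:pic}. So $L_p=L_0$.
\end{proof}

\begin{thm}\label{thm:wild}
Let $p=q$. Then $Z$ has $v/p$ singular points, all of type $A_{p-1}$, and $\Cl(Z)\cong(\Z/p)^{n-3}$. The index of $L_0$ in $L_p$ is $p^g$. Moreover $L_p$ is the unique lattice of signature $(1,\rho-1)$ with the parity of $B$ and with
\[
b_{L_p}\perp u(p)^g\cong-b_{T'(p)}.
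\]
\end{thm}

\begin{proof}
\emph{Step 1: the affine surface.} The map $Z\to Z'$ is purely inseparable, so $\chi(Z)=\chi(Z')=v/p$, while $\chi(S\setminus D)=v$ as in characteristic zero. Resolving an $A_{p-1}$ point adds $p-1$ to $\chi$. So there are $v/p$ such points.

By Theorem \ref{thm:pic}, $\Cl(Z')=0$. The pullback of the image of a prime divisor $Y\subset Z$ is $Y$ or $pY$, so $p$ kills $\Cl(Z)$. Send the class of $Y$ to $d\log\psi$, where $pY=\dv\psi$ on $Z$. This defines a map
\[
\Cl(Z)\to V^{\Ca=1}/(M/pM).
\]
It is injective because $d\log\psi=d\log x^m$ implies $\psi=x^m\psi_1^p$, and surjective by Cartier's theorem. By Lemma \ref{lem:log}(ii), $V^{\Ca=1}\cong\F_p^n$. So $\Cl(Z)\cong(\Z/p)^{n-3}$.

\emph{Step 2: the index.} The quotient of $L_p$ by $B\perp(A_{p-1})^{v/p}$ is $\Cl(Z)$. By Lemma \ref{lem:B},
\[
|\disc L_p|=p^{\,s-3+v/p-2(n-3)}|\disc B'|=p^{\,t-2g}|\disc B'|.
\]
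By Theorem \ref{thm:tame}, $|\disc L_0|=p^t|\disc B'|$. Hence $[L_p:L_0]=p^g$. For odd $p$ the parity is therefore unchanged, and for $p=2$ we saw that $B$ is odd.

\emph{Step 3: the form.} Frobenius is bijective on every $H^i(S,\cO)$, and dually $\Ca$ is bijective on every $H^i(S,\Omega^2)$. So the sheaves of exact $1$-forms and exact $2$-forms have no cohomology; that is, $S$ is ordinary. By \cite[7.3]{BK}, $H^1_{\text{\'et}}(S,\Omega^1_{\log})\otimes k\cong H^1(S,\Omega^1)$, where $\Omega^1_{\log}=\cO^*/\cO^{*p}$. It follows that $L_p\otimes k$ embeds in $H^1(S,\Omega^1)$, compatibly with the pairings.

A regular $1$-form on $S$ is an element of $M\otimes k$ with no residues along $D$. Since $B$ is torsion-free, it is zero. Serre duality and Riemann--Roch now give $\dim H^1(S,\Omega^1)=b_2-2g$. The radical of $L_p\otimes k$ lies in the orthogonal complement of $L_p\otimes k$, so
\[
l_p(G_{L_p})\le b_2-2g-\rho=t-2g.
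\]
On the other hand $G_{L_0}[p]\cong p^{-1}T'/T'$ has dimension $t$. For $p=2$ the form on it is alternating, because $T'$ is even. Lemma \ref{lem:witt} and Theorem \ref{thm:nik} complete the proof.
\end{proof}

\section{Table of Picard Lattices and Applications}\label{sec:app}

Table \ref{ta:res} summarizes the results. In the last two rows $L$ has the parity of $B$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Case & Rank & Picard lattice $L$\\ \hline
$g=0$ & $\beta+v+3-s-2h$ & unimodular\\
$g>0$, $q=1$ & $\beta$ & $B/\mathrm{torsion}$\\
$g>0$, $q>1$, $p\ne q$ & $\beta+v-v/q$ & $b_L=-b_{T'(q)}$\\
$g>0$, $p=q$ & $\beta+v-v/q$ & $b_L\perp u(p)^g=-b_{T'(q)}$\\ \hline
\end{tabular}
\medskip
\caption{The generic Picard lattice for every polytope}\label{ta:res}
\end{table}

\subsection{Class groups}

\begin{cor}\label{cor:NL}
Let $g>0$. In every characteristic the following are equivalent: $q=1$; the coordinate ring of $Z$ is factorial; $\Cl(\mathbb P_\Delta)\to\Cl(\bar S)$ is an isomorphism. They hold whenever $\Delta$ is reflexive or $\Cl(\mathbb P_\Delta)$ is torsion-free.
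\end{cor}

\begin{proof}
For any normal compactification $Y$ of $Z$ with $b$ boundary curves, our description of the units gives an exact sequence
\begin{equation}\label{eq:cl}
0\to\Z^b/M\to\Cl(Y)\to\Cl(Z)\to0.
\end{equation}
For $Y=\bar S$ the first term is $\Cl(\mathbb P_\Delta)$. By Theorems \ref{thm:pic} and \ref{thm:wild}, the last term vanishes exactly when $q=1$. By \eqref{eq:index}, $q$ divides the lattice distance from any point of $\A$ to any facet, so reflexive polytopes have $q=1$. If $q>1$, then the facet normals are proportional modulo $q$, so $\Cl(\mathbb P_\Delta)$ has torsion.
\end{proof}

Sequence \eqref{eq:cl} also applies to the generic surface $Y$ of any degree in a weighted projective $3$-space, Cartier or not, provided $Y$ is normal and its Newton polytope has $g>0$. For $p\nmid q$ it gives $\Cl(Y)\cong(\Z^b/M)\oplus\Z^{v-v/q}$. This extends the rank computation of \cite[\S3]{Be} to other degrees, and from $\Q$ to $\Z$.

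\subsection{K3 surfaces and mirror symmetry}
If $\Delta$ is reflexive, then $K_S=0$ and $H^1(S,\cO)=0$, so $S$ is a K3 surface in every characteristic. The Newton polytopes of the 95 families are reflexive (see \cite[\S4.1]{Be}).

\begin{cor}
For each of the 4319 reflexive polytopes, and in particular for each of the 95 families, the curves of the desingularization graph generate $\Pic(S)$ in every characteristic. The resulting lattice is the same as over $\mathbb C$.
\end{cor}

Whether two such lattices are mirror in the sense of \cite{Do2} depends only on their isometry classes. So the mirror relations among these families, studied in \cite{Be,Ro}, do not depend on the characteristic either. Other polytopes can behave differently, even for K3 surfaces.

\begin{ex}
Consider the generic member of the quartic pencil
\[
z_0^3z_1+z_1^3z_2+z_2^3z_3+z_3^3z_0+\lambda z_0z_1z_2z_3=0.
\]
It is smooth along the coordinate planes in every characteristic. Its Newton polytope is a tetrahedron whose only integral points are these five monomials, with $v=20$, $q=5$, $g=1$ and $t=3$. Here $S'$ is the mirror quartic, so $T'=U\perp\langle4\rangle$ by \cite[\S8]{Do2}.

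Contracting $(-1)$-curves changes neither $b_2-\rho$ nor the discriminant form. So the complex quartic has transcendental lattice $U(5)\perp\langle20\rangle$. This has no summand $U$, and the family has no mirror in the sense of \cite{Be}. For $p\ne5$, the Picard lattice of the quartic has rank $19$ and discriminant $500$. For $p=5$, the quartic has four $A_4$ points, and the Picard lattice of its resolution is $(E_8)^2\perp\langle-20\rangle\perp U$. Other specialization maps with $p$-torsion cokernel appear in \cite[\S3]{MP}.
\end{ex}

\subsection{Sparse equations and complete intersections}
Over $\mathbb C$, the argument for $q=1$ needs neither all the monomials of a polytope nor a single equation.

\begin{thm}
Let $\A_1,\dots,\A_r$ be finite subsets of $M=\Z^{r+2}$ containing $0$, and let $M_I$ be generated by $\bigcup_{i\in I}\A_i$. Suppose that $M_{\{1,\dots,r\}}=M$ and that $\rk M_I\ge|I|+3$ for all proper nonempty $I$. Let $Z\subset\T$ be cut out by generic complex polynomials with these supports, and let $S$ be a smooth compactification. If $p_g(S)>0$, then $\Pic(S)$ is the free group on the boundary curves modulo divisors of monomials.
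\end{thm}

\begin{proof}
Consider the map $(x,\lambda)\mapsto(\lambda_ix^a)_{i,\,a\in\A_i}$ from $\T\times\mathbb P^{r-1}$ to projective space. The stratum on which $\lambda$ has support $I$ has codimension $r-|I|$, and there the fibres have dimension $r+2-\rk M_I\le r-|I|$. By \cite[II.1.2]{GM}, the pair formed by $\T\times\mathbb P^{r-1}$ and the preimage of a generic hyperplane is then $2r$-connected. The complement of this preimage is an $\mathbb A^{r-1}$-bundle over $\T\setminus Z$. So the cohomology of the pair, with any coefficients, is that of $(\T,Z)$ shifted by $2r-2$. Hence $H_i(\T,Z;\Z)=0$ for $i\le2$. As in Lemma \ref{lem:top}, $B$ embeds in $H^2(S,\Z)$ with torsion-free cokernel. Also $b_1(S)=0$, since no nonzero class of $H^1(Z,\Z)=M$ extends to $S$. It remains to show $\rho(S)=\rk B$.

For this we may take $S$ transversal to the orbits of a smooth projective toric variety \cite{Kh}. Spread it out over an open subscheme of the space of coefficients over $\Z[1/\ell]$. The splitting of $W$ into algebraic and transcendental parts is Galois-stable. It therefore extends to a splitting of lisse sheaves, which we restrict to a fibre of large characteristic. As in Lemma \ref{lem:irr},
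\[
\#Z_c(\F_Q)=Q^2-(r+2)Q+Q\sigma(c)+O(Q^{1/2}).
\]
The mean of $\#Z_c(\F_Q)$ is $(Q-1)^{r+2}Q^{-r}$. Two points $x,y$ both lie on $Z_c$ with probability $Q^{j-2r}$, where $j$ is the number of $i$ such that $x/y$ is trivial on $M_{\{i\}}$. Expanding $Q^j=(1+(Q-1))^j$, we find that the variance is
\[
\frac{(Q-1)^{r+2}}{Q^{2r}}\sum_{I\ne\emptyset}(Q-1)^{|I|}\,\#\Hom(M/M_I,\F_Q^*)=Q^2+O(Q).
\]
The proof of Lemma \ref{lem:irr} shows that one of the two parts of $W$ is zero. Since $p_g(S)>0$, it is the algebraic part.
\end{proof}

\end{document}
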